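# Localisation of the essential spectrum on weighted graphs: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golénia and Truc computed the essential spectrum of the Laplacian on graphs made of sparse patterns in a medium of bounded degree. We determine exactly when such a localisation is valid. To any cover of any locally finite weighted graph we attach a number $\kappa$, the least localisation error at infinity. The essential spectrum of every semibounded Schrödinger operator is local with respect to the cover if and only if $\kappa=0$. No bound on degrees, weights, potentials or volume growth is assumed. We deduce a sharp form of the Golénia–Truc theorem for media of unbounded degree. We also show that, on a graph of bounded degree, the right-limit formula for Schrödinger operators characterises Yu's property A.

## 1. Previous results

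A weighted graph $(X,b,m)$ consists of a countably infinite set $X$, a function $m>0$, and a symmetric function $b\ge0$ that vanishes on the diagonal. Every vertex has finitely many neighbours. The Laplacian on $\ell^2(X,m)$ is
$$\Delta f(x)=\frac1{m(x)}\sum_y b(x,y)(f(x)-f(y)).$$

**Sparse patterns.** Following Klaus [K], Golénia and Truc [GT] consider graphs containing disjoint balls, the *patterns*, copied from graphs $\mathcal G_{\infty,k}$. The patterns are joined by a *medium of bounded weighted degree*. They overlap it in annuli, the *collars*, whose widths tend to infinity. Their theorem is that $\Delta$ is essentially self-adjoint and
$$\sigma_{\rm ess}(\Delta)=\overline{\bigcup\nolimits_k\sigma(\Delta_{\mathcal G_{\infty,k}})}.\tag{1}$$

**Right limits.** For bounded potentials, $\sigma_{\rm ess}(\Delta+V)$ is described by limits at infinity on $\mathbb Z^d$ (see [LS]), on regular trees [BDE], and on graphs of uniform subexponential growth [BE]. This description fails on some graphs of bounded degree [BDE].

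The most general result on discrete spaces is due to Špakula and Willett [SW]; see also [G, HS]. On a space of bounded geometry with property A, a band-dominated operator is Fredholm if and only if all its limit operators are invertible. Without property A this fails for some band-dominated operator, by the ghost construction of [RW].

**Quantitative localisation.** Wittig [W] localises spectra of bounded finite-range operators on discrete subsets of doubling groups. Buchinger, Lindner and Wittig [BLW] treat unbounded operators on groups and their discrete subsets, under a graph-norm bound on the commutators with the cut-offs.

Each of these results needs a bound on the degree, the geometry or the first commutators in the region where the operator is cut. For semibounded operators on graphs, we replace these bounds by one condition that is also necessary.

## 2. Results

### Setting

A *matrix* on a countable set $Y$ is a Hermitian matrix with finitely many nonzero entries in each row. It acts on all functions on $Y$. Lower bounds and essential self-adjointness refer to the finitely supported functions $C_c(Y)\subset\ell^2(Y)$. Spectra refer to the Friedrichs extension. Inner products are antilinear in the first variable.

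The unitary map $f\mapsto\sqrt m f$ turns $\Delta+V$ into a matrix on $X$ with off-diagonal entries $-a(x,y)$, where
$$a(x,y)=\frac{b(x,y)}{\sqrt{m(x)m(y)}}.$$
A matrix $H$ on $X$ is *admissible* if it is bounded below and $|H_{xy}|\le a(x,y)$ for $x\ne y$. This allows magnetic fields and potentials unbounded in both directions. An admissible $H$ is a *Schrödinger operator* if $H_{xy}=-a(x,y)$ for $x\neq y$.

A *cover* is a countable family $\mathcal U=(U_\alpha)$ of subsets of $X$ such that each vertex lies in a finite, nonzero number of them. The supremum $N$ of these numbers is its *multiplicity*. A *partition of unity* is a family $\chi=(\chi_\alpha)$ with $\chi_\alpha\ge0$, $\operatorname{supp}\chi_\alpha\subset U_\alpha$ and $\sum_\alpha\chi_\alpha^2=1$.

For a scalar- or vector-valued function $\chi$, put
$$K_\chi(x,y)=\tfrac12a(x,y)\,|\chi(x)-\chi(y)|^2,$$
where $|\cdot|$ is the Euclidean norm. Define
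$$\kappa(\mathcal U)=\inf_\chi\ \inf_{F\text{ finite}}\ \|1_{X\setminus F}K_\chi1_{X\setminus F}\|\in[0,\infty],$$
where $\chi$ runs over partitions of unity and the norm is the operator norm on $\ell^2(X)$.

A *Weyl sequence* for $(H,\lambda)$ is a sequence of unit vectors $f_n\in C_c(X)$ whose supports eventually miss each finite set and which satisfy
$$\|(H+\tau)^{-1/2}(H-\lambda)f_n\|\to0$$
for one, equivalently every, $\tau>-\inf\sigma(H)$. Such a sequence exists exactly when $\lambda\in\sigma_{\rm ess}(H)$ (Lemma 1). Finally, put
$$\Sigma_{\mathcal U}(H)=\sup_{F\text{ finite}}\ \inf_\alpha\ \inf\{\langle f,Hf\rangle: f\in C_c(U_\alpha\setminus F),\ \|f\|=1\}.$$
We use the convention $\inf\emptyset=+\infty$.

### Arbitrary covers

**Theorem A.** *For every cover $\mathcal U$ and every admissible $H$,*
$$\inf\sigma_{\rm ess}(H)\le\Sigma_{\mathcal U}(H)\le\inf\sigma_{\rm ess}(H)+\kappa(\mathcal U).\tag{2}$$
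*For every cover, $\kappa(\mathcal U)$ is the least nonnegative constant for which (2) holds, even among Schrödinger operators. Moreover, the following are equivalent.*

- *(a) $\kappa(\mathcal U)=0$.*
- *(b) For every admissible $H$, every $\lambda\in\sigma_{\rm ess}(H)$ has a Weyl sequence each of whose terms is supported in a single member of $\mathcal U$.*
- *(c) $\Sigma_{\mathcal U}(H)=\inf\sigma_{\rm ess}(H)$ for every Schrödinger operator $H$.*

A matrix $L$ on $Y$ is a *model for $H$ on $U\subset X$* if there is an injection
$$\iota:U\cup\{x:H_{xy}\ne0\text{ for some }y\in U\}\to Y$$
such that $L\iota_*f=\iota_*Hf$ for all $f\in C_c(U)$. Here $\iota_*$ transports a function and extends it by zero.

Given models $L_\alpha$ on the sets $U_\alpha$, let $\limsup_\alpha\sigma(L_\alpha)$ be the set of points every neighbourhood of which meets $\sigma(L_\alpha)$ for infinitely many $\alpha$. Define the closed set
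$$\Lambda=\limsup_\alpha\sigma(L_\alpha)\ \cup\bigcup_{U_\alpha\text{ infinite}}\sigma_{\rm ess}(L_\alpha).$$

**Theorem B.** *Let $\mathcal U$ have multiplicity $N<\infty$, and write $\kappa=\kappa(\mathcal U)$.*

1. *Suppose $\kappa<\infty$. Let $H\ge0$ be admissible, with models $L_\alpha\ge0$. For every $\lambda\in\sigma_{\rm ess}(H)$ there is $\mu\in\Lambda$ with*
$$|\sqrt\lambda-\sqrt\mu|\le17\sqrt{N\kappa}.$$
2. *For every $0<c<\kappa$ there is a Schrödinger operator $H\ge0$ with $0\in\sigma_{\rm ess}(H)$ that has Schrödinger models $L_\alpha\ge c$.*

*Hence $\sigma_{\rm ess}(H)\subset\Lambda$ holds for all admissible $H$ and all models with a common lower bound if and only if $\kappa=0$.*

Finite multiplicity cannot be dropped from Theorem B (Example 6).

### Sparse patterns

Write $U^+$ for $U$ together with its neighbours. A *Klaus decomposition* consists of nonempty finite sets $P_j\subset U_j$, $j\ge1$, such that the sets $U_j^+$ are pairwise disjoint. Its medium is $U_0=X\setminus\bigcup_jP_j$. Put
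$$c_j=\min\{\|K_\theta\| : \theta:X\to[0,1],\ \theta=1\text{ on }P_j,\ \theta=0\text{ off }U_j\}.$$
A matrix $L$ on $Y$ *recurs in $H$* if, for all finite $E\subset Y$ and $F\subset X$, the matrix $H$ is a model for $L$ on $E$ through an injection whose range misses $F$.

**Theorem C.** *Consider a Klaus decomposition with $c_j\to0$. Let $H$ be admissible. Let $M$ and $L_j$ be models for $H$ on $U_0$ and $U_j$ respectively, with a common lower bound.*

1. *If $M$ is essentially self-adjoint, then so is $H$.*
2. *$\sigma_{\rm ess}(H)\subset\sigma_{\rm ess}(M)\cup\limsup_j\sigma(L_j)$.*
3. *Let $\mathcal L$ be a family of essentially self-adjoint matrices that recur in $H$. If every $L_j$ belongs to $\mathcal L$ and $M$ is a direct sum of members of $\mathcal L$, then*
$$\sigma_{\rm ess}(H)=\overline{\bigcup\nolimits_{L\in\mathcal L}\sigma(L)}.$$
4. *If $M$ is also a model for each $L_j$ on the complement of the copy of $P_j$, then, without any recurrence assumption,*
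$$\sigma_{\rm ess}(H)\cup\sigma(M)=\limsup\nolimits_j\sigma(L_j)\cup\sigma(M).$$

*Conversely, for every Klaus decomposition with $c_j\not\to0$, statement 2 fails for some nonnegative Schrödinger operator with nonnegative models.*

The conditions $c_j\to0$ and $\kappa=0$ can be checked geometrically.

**Proposition D.**

*(i) Let $P_j=B(o,r)$ and $U_j=B(o,R)$ be combinatorial balls, with spheres $S_n$ and $S_{R+1}\neq\emptyset$. Put*
$$D_n^\pm=\max_{x\in S_n}\frac1{m(x)}\sum_{y\in S_{n\pm1}}b(x,y),\qquad w_j=\sum_{n=r}^{R}\bigl(D_n^+D_{n+1}^-\bigr)^{-1/4}.$$
*Then $c_j\le w_j^{-2}$. If the functions being maximised are constant on each sphere, then also $c_j\ge\frac12w_j^{-2}$.*

*(ii) Let $\varrho$ be a pseudometric with $\sum_yb(x,y)\varrho(x,y)^2\le m(x)$ for all $x$. If $N<\infty$ and $\max_\alpha\varrho(x,X\setminus U_\alpha)\to\infty$ as $x$ leaves finite sets, then $\kappa(\mathcal U)=0$.*

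Thus the bounded-degree hypothesis of [GT] can be replaced by $w_j\to\infty$. For spherically symmetric collars this condition is necessary and sufficient, in the sense of Theorem C. A collar with weighted degrees at most $D_j$ needs only width $\gg D_j^{1/2}$. In an unweighted tree, width $\gg D_j^{1/4}$ suffices. Part (ii) and Theorem B also allow infinite patterns and several overlapping media.

### Property A

Let $G$ be an infinite connected graph of bounded degree, with $b\in\{0,1\}$ and $m=1$. We use the following standard form of *property A*. For every $\varepsilon>0$ there are $r$ and unit vectors $\xi_x\in\ell^2(X)$, supported in $B(x,r)$, such that $\|\xi_x-\xi_y\|\le\varepsilon$ for all neighbours $x,y$.

A matrix $L$ on a connected rooted graph $(G',o)$ is an *$\mathcal R$-limit* of $H$ if there is a sequence $x_n\to\infty$ with the following property. For every $r$, the rooted balls $B(x_n,r)$ are eventually isomorphic to $B(o,r)$, and under these isomorphisms the entries of $H$ converge to those of $L$ [BDE, BE].

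**Theorem E.** *The following are equivalent.*

- *(a) $G$ has property A.*
- *(b) For every bounded real $V$, $\sigma_{\rm ess}(\Delta+V)$ is the union of the spectra of the $\mathcal R$-limits of $\Delta+V$.*
- *(c) For every bounded real $V$, these two sets have the same infimum.*

The implication (a)⇒(b) is the known result of [SW]; see also the discussion in [BE]. The new part is (c)⇒(a). It replaces the band-dominated counterexample of [SW] by an operator $\Delta+V$, and the failure already occurs at the bottom of the essential spectrum.

### Methods

We use the IMS formula and average over cut-offs, as in [LS]. There are two further ingredients. Lemma 2 shows that positivity and a bound on the double commutator control the first commutator. It is an operator analogue of Glaeser's inequality $|g'|^2\le2g\|g''\|_\infty$ for $g\ge0$. Lemma 3 is an exact duality between partitions of unity and potentials. Duality arguments in a similar spirit occur in the theory of property A [S].

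## 3. Weyl sequences and commutators

Let $L\ge0$ be a matrix on $Y$ and let $\tau>0$. Write
$$\|f\|_+=\|(L+\tau)^{1/2}f\|,\qquad \|u\|_-=\|(L+\tau)^{-1/2}u\|=\sup_{0\neq g\in C_c}\frac{|\langle g,u\rangle|}{\|g\|_+}.$$

**Lemma 1.** *A Weyl sequence for $(L,\lambda)$ exists if and only if $\lambda\in\sigma_{\rm ess}(L)$. Every Weyl sequence satisfies $\langle f_n,Lf_n\rangle\to\lambda$.*

*Proof.* A Weyl sequence tends weakly to zero and satisfies $f_n-(\lambda+\tau)(L+\tau)^{-1}f_n\to0$. Weyl's criterion for the resolvent gives $\lambda\in\sigma_{\rm ess}(L)$. The last assertion follows from
$$\bigl|\|f_n\|_+^2-\lambda-\tau\bigr|\le\|f_n\|_+\|(L-\lambda)f_n\|_-.$$

Conversely, let $\lambda\in\sigma_{\rm ess}(L)$. Take orthonormal $u_n$ with $\|(L-\lambda)u_n\|\to0$, and $g_n\in C_c$ with $\|g_n-u_n\|_+\to0$. Then $g_n\to0$ pointwise. Hence $\|1_{F_n}g_n\|_+\to0$ if the finite sets $F_n$ increase to $Y$ slowly enough. Since $L-\lambda$ is bounded from $\|\cdot\|_+$ to $\|\cdot\|_-$, normalising $1_{Y\setminus F_n}g_n$ gives a Weyl sequence. ∎

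Let $\chi=(\chi_\alpha)$ be real functions on $Y$, finitely many of which are nonzero at each point. Put
$$K^L_\chi(x,y)=\tfrac12|L_{xy}|\,|\chi(x)-\chi(y)|^2.$$
The norm of a nonnegative kernel is monotone in its entries, so $\|K^H_\chi\|\le\|K_\chi\|$ for admissible $H$. If $|\chi|\equiv1$, then $\sum_\alpha\chi_\alpha(x)\chi_\alpha(y)=1-\frac12|\chi(x)-\chi(y)|^2$. This gives the IMS inequality
$$\sum_\alpha\langle\chi_\alpha f,L\chi_\alpha f\rangle\le\langle f,Lf\rangle+\langle|f|,K^L_\chi|f|\rangle,\qquad f\in C_c.\tag{3}$$

**Lemma 2.** *Suppose $\|K^L_\chi\|\le\varepsilon$ with $\varepsilon>0$, and put $\delta=\sqrt{\varepsilon/\tau}$. For $f\in C_c(Y)$,*
$$\Bigl(\sum_\alpha\|[L,\chi_\alpha]f\|_-^2\Bigr)^{1/2}\le4\delta\|f\|_+.\tag{4}$$
*If moreover $|\chi|\equiv1$ and $\delta\le1$, then*
$$\sum_\alpha\|\chi_\alpha f\|_+^2\le2\|f\|_+^2,\tag{5}$$
$$\Bigl(\sum_\alpha\|(L-\lambda)\chi_\alpha f\|_-^2\Bigr)^{1/2}\le4\delta\|f\|_++6\|(L-\lambda)f\|_-.\tag{6}$$

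*Proof.* Take finitely many $g_\alpha\in C_c(Y)$. Write $g(x)=(g_\alpha(x))_\alpha$, $\|g\|^2=\sum\|g_\alpha\|^2$ and $\|g\|_+^2=\sum\|g_\alpha\|_+^2$. Let $p\cdot q=\sum p_\alpha q_\alpha$, and abbreviate $d=\chi(y)-\chi(x)$. By duality, (4) follows once we show $|B|\le4\delta\|g\|_+\|f\|_+$, where
$$B=\sum_\alpha\langle g_\alpha,[L,\chi_\alpha]f\rangle=\sum_{x,y}L_{xy}\,(\overline{g(x)}\cdot d)\,f(y).$$

Let $\xi=(\xi_\alpha)$ be independent standard real Gaussian variables. Put $s=1/\delta$, so that $s^2\varepsilon=\tau$. Define random elements of $C_c(Y)$ by
$$\tilde f(x)=e^{is\,\xi\cdot\chi(x)}f(x),\qquad\tilde g(x)=e^{is\,\xi\cdot\chi(x)}\,\xi\cdot g(x).$$
With $\gamma=e^{-s^2|d|^2/2}$, we have
$$\mathbb E\,e^{is\xi\cdot d}=\gamma,\qquad \mathbb E\,\xi_\alpha e^{is\xi\cdot d}=isd_\alpha\gamma,\qquad \mathbb E\,\xi_\alpha\xi_\beta e^{is\xi\cdot d}=(1_{\alpha=\beta}-s^2d_\alpha d_\beta)\gamma.$$
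Since $0\le 1-\gamma\le s^2|d|^2/2$, it follows that
$$\mathbb E\langle\tilde f,L\tilde f\rangle=\sum_{x,y}L_{xy}\gamma\,\overline{f(x)}f(y)\le\langle f,Lf\rangle+s^2\varepsilon\|f\|^2=\|f\|_+^2,$$
and
$$\begin{aligned}\mathbb E\langle\tilde g,L\tilde g\rangle&=\sum_{x,y}L_{xy}\gamma\Bigl(\overline{g(x)}\cdot g(y)-s^2(\overline{g(x)}\cdot d)(g(y)\cdot d)\Bigr)\\&\le\sum_\alpha\langle g_\alpha,Lg_\alpha\rangle+3s^2\varepsilon\|g\|^2\le3\|g\|_+^2.\end{aligned}$$
Because $L\ge0$, the Cauchy–Schwarz inequality gives $|\mathbb E\langle\tilde g,L\tilde f\rangle|\le\sqrt3\,\|g\|_+\|f\|_+$.

On the other hand, $\mathbb E\langle\tilde g,L\tilde f\rangle=is\sum_{x,y}L_{xy}\gamma\,(\overline{g(x)}\cdot d)f(y)$. Using $1-\gamma\le s|d|$, we get
$$|\mathbb E\langle\tilde g,L\tilde f\rangle-isB|\le\sum_{x,y}|L_{xy}|\,s^2|d|^2|g(x)||f(y)|\le2\tau\|g\|\|f\|\le2\|g\|_+\|f\|_+.$$
Thus $s|B|\le(2+\sqrt3)\|g\|_+\|f\|_+$, which proves (4).

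Inequality (5) follows from (3). To prove (6), put $v=\sum\chi_\alpha g_\alpha$. By (4) and (5),
$$\|v\|_+^2=\sum_\alpha\langle g_\alpha,(L+\tau)\chi_\alpha v\rangle-\sum_\alpha\langle g_\alpha,[L,\chi_\alpha]v\rangle\le(\sqrt2+4)\|g\|_+\|v\|_+.$$
By duality, $\sum_\alpha\|\chi_\alpha u\|_-^2\le36\|u\|_-^2$ for $u\in C_c$. Now write $(L-\lambda)\chi_\alpha f=[L,\chi_\alpha]f+\chi_\alpha(L-\lambda)f$. ∎

We also record how cut-offs pass to models. Let $L$ be a model for $H$ on $U$, and let $\zeta:X\to\mathbb R^k$ be constant off $U$. Transport $\zeta$ to $Y$ and extend it by that constant. Every nonzero entry of $K^L_\zeta$ has an endpoint in $\iota U$, so it is a transported entry of $K^H_\zeta$. Therefore
$$\|K^L_\zeta\|\le\|K^H_\zeta\|.\tag{7}$$

## 4. Duality between partitions of unity and potentials

Fix a cover. Its partitions of unity form a compact set for pointwise convergence, since they form a product of finite-dimensional compact sets. For finite $S\subset X$, put
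$$\kappa_S=\min_\chi\|1_SK_\chi1_S\|.$$
We claim:
$$\text{if }0<c<\kappa(\mathcal U)\text{ and }F\text{ is finite, then }\kappa_S>c\text{ for some finite }S\subset X\setminus F.\tag{8}$$
Otherwise the closed sets $\{\chi:\|1_SK_\chi1_S\|\le c\}$, for finite $S\subset X\setminus F$, would have the finite intersection property. A common element would give $\kappa(\mathcal U)\le c$.

**Lemma 3.** *Let $S$ be finite and nonempty. There are $T\subset S$ and $v:T\to[0,\infty)$ such that the matrix $h=v-1_Ta1_T$ on $T$ is nonnegative, has a nontrivial kernel, and satisfies*
$$\langle\phi,h\phi\rangle\ge\kappa_S\|\phi\|^2\quad\text{whenever }\operatorname{supp}\phi\subset T\cap U_\alpha\text{ for some }\alpha.$$

*Proof.* Parametrise partitions of unity on $S$ by $p_\alpha=\chi_\alpha^2$, so that $p$ ranges over a product of simplices. For a probability vector $\mu$ on $S$, put
$$\Phi(p,\mu)=\langle\sqrt\mu,K_\chi\sqrt\mu\rangle=\sum_{x,y\in S}a(x,y)\Bigl(1-\sum_\alpha\sqrt{p_\alpha(x)p_\alpha(y)}\Bigr)\sqrt{\mu(x)\mu(y)}.$$
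The geometric mean is concave and the bracket is nonnegative. So $\Phi$ is continuous, convex in $p$ and concave in $\mu$. Since $K_\chi$ is symmetric with nonnegative entries, $\max_\mu\Phi(p,\mu)=\|1_SK_\chi1_S\|$. The minimax theorem therefore gives $\mu$ with $\min_p\Phi(p,\mu)=\kappa_S$. Let $T=\operatorname{supp}\mu$.

For $\nu\in[0,\infty)^T$, define $E(\nu)=\sum_{x,y} a(x,y)\sqrt{\nu(x)\nu(y)}$ and
$$\bar E(\nu)=\max\Bigl\{\sum_\alpha E(\nu_\alpha):\ \nu_\alpha\ge0,\ \operatorname{supp}\nu_\alpha\subset U_\alpha,\ \sum_\alpha\nu_\alpha=\nu\Bigr\}.$$
Both functions are concave and positively homogeneous. Since $\Phi(p,\mu)=E(\mu)-\sum_\alpha E(p_\alpha\mu)$, we have
$$E(\mu)-\bar E(\mu)=\kappa_S.$$

The point $\mu$ is interior to $[0,\infty)^T$, so $\bar E$ has a supergradient $u\in\mathbb R^T$ there. By homogeneity, $\bar E(\mu)=u\cdot\mu$ and $\bar E(\nu)\le u\cdot\nu$ for all $\nu$.

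Put $h_0=u-1_Ta1_T$. If $\phi$ is supported in $T\cap U_\alpha$, then
$$\langle\phi,h_0\phi\rangle\ge u\cdot|\phi|^2-E(|\phi|^2)\ge u\cdot|\phi|^2-\bar E(|\phi|^2)\ge0.$$
However, $\langle\sqrt\mu,h_0\sqrt\mu\rangle=-\kappa_S$. Hence $h=h_0-\min\sigma(h_0)$ has the required properties. Its diagonal $v$ is nonnegative because $h\ge0$. ∎

**Lemma 4.** *Let $H$ be a matrix on $X$, and let $T\subset X$, $\eta:T\to(0,\infty)$ and $c>0$. There is a function $W\ge0$, vanishing on $T$, such that*
$$\langle f,(H+W)f\rangle\ge\langle1_Tf,(H-\eta)1_Tf\rangle+c\|1_{X\setminus T}f\|^2,\qquad f\in C_c(X).$$
*The function $W$ is bounded if $\eta$ is constant, the entries of $H$ are bounded, and the number of nonzero entries per row is bounded.*

*Proof.* Let $n_x$ be the number of nonzero entries in row $x$. For $x\in T$ and $y\notin T$ with $H_{xy}\neq0$,
$$2|H_{xy}f(x)f(y)|\le\frac{\eta(x)}{n_x}|f(x)|^2+\frac{n_x|H_{xy}|^2}{\eta(x)}|f(y)|^2.$$
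For $y,z\notin T$, use $2|f(y)f(z)|\le|f(y)|^2+|f(z)|^2$. It therefore suffices to take
$$W(y)=c+\sum_{z\notin T}|H_{yz}|+\sum_{x\in T}\frac{n_x|H_{xy}|^2}{\eta(x)},\qquad y\notin T.\qquad∎$$

**Proposition 5.** *If $0<c<\kappa(\mathcal U)$, there is a Schrödinger operator $H\ge0$ such that $0\in\sigma_{\rm ess}(H)$ and $H\ge c$ on every $C_c(U_\alpha)$.*

*Proof.* By (8), choose pairwise disjoint finite sets $S_n$, with no edges between them, such that $\kappa_{S_n}>c$. Lemma 3 gives $T_n$, $v_n$, $h_n$ and unit vectors $e_n\in\ker h_n$.

Let $H_0$ have off-diagonal entries $-a$. Let its diagonal be $v_n+1/n$ on $T_n$ and zero elsewhere. Apply Lemma 4 with $T=\bigcup T_n$ and $\eta=1/n$ on $T_n$. Then $H=H_0+W$ satisfies
$$\langle f,Hf\rangle\ge\sum_n\langle1_{T_n}f,h_n1_{T_n}f\rangle+c\|1_{X\setminus T}f\|^2.$$
This gives both lower bounds. The $e_n$ are orthonormal and $\langle e_n,He_n\rangle=1/n$, so $0\in\sigma_{\rm ess}(H)$. ∎

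## 5. Proofs of Theorems A and B

### Proof of Theorem A

Unit vectors $f_n\in C_c$ tending weakly to zero satisfy $\liminf\langle f_n,Hf_n\rangle\ge\inf\sigma_{\rm ess}(H)$. This gives the first inequality in (2).

For the second, we may assume that $\sigma_{\rm ess}(H)\neq\emptyset$ and $\kappa(\mathcal U)<\infty$. Fix $\varepsilon>\kappa(\mathcal U)$, and choose $\chi$ and $F$ with
$$\|1_{X\setminus F}K_\chi1_{X\setminus F}\|\le\varepsilon.\tag{9}$$
Apply (3) to a Weyl sequence $f_n$ at $\lambda=\inf\sigma_{\rm ess}(H)$. By Lemma 1, some nonzero $\chi_\alpha f_n$ has Rayleigh quotient at most $\lambda+\varepsilon+o(1)$. This proves (2).

Proposition 5 shows that the constant is optimal and that (c) implies (a). Lemma 1 and (2) show that (b) implies (c).

It remains to prove that (a) implies (b). After adding a constant, assume $H\ge0$, and take $\tau=1$. Let $\lambda\in\sigma_{\rm ess}(H)$ and $0<\varepsilon\le1$. Choose $\chi,F$ satisfying (9), and put $H'=1_{X\setminus F}H1_{X\setminus F}$. Then $H'\ge0$ and $\|K^{H'}_\chi\|\le\varepsilon$. The matrix $Z=H-H'$ has finitely many nonzero entries, so $\lambda\in\sigma_{\rm ess}(H')$. Primes on norms will refer to $H'$.

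Apply (6) to a Weyl sequence $f_n$ for $(H',\lambda)$. Since $\sum_\alpha\|\chi_\alpha f_n\|^2=1$, there are unit vectors $\phi_n$, each a multiple of some $\chi_\alpha f_n$, such that $u_n=(H'-\lambda)\phi_n$ satisfies
$$\limsup\|u_n\|'_-\le4\sqrt{\varepsilon(\lambda+1)}.$$
For large $n$ we also have $u_n=(H-\lambda)\phi_n$.

The supports of $u_n$ eventually miss each finite set, and $\|u_n\|'_-$ is bounded. By density, $\langle g,u_n\rangle\to0$ for every $g$ in the form domain of $H'$. Taking $g=(H'+1)^{-1}1_{\{x\}}$ shows that $z_n=(H'+1)^{-1}u_n$ tends to zero pointwise. Hence $\|Zz_n\|\to0$ and $\langle z_n,Zz_n\rangle\to0$. From $u_n=(H+1)z_n-Zz_n$ we get
$$\|u_n\|_-\le\|z_n\|_++o(1)=\|z_n\|'_++o(1)=\|u_n\|'_-+o(1).$$
A diagonal choice as $\varepsilon\to0$ gives the required Weyl sequence. ∎

### Proof of Theorem B

*Part 2.* Choose $c<c'<\kappa$, and take $H$ from Proposition 5 with constant $c'$. Apply Lemma 4 with $T=U_\alpha$ and $\eta=c'-c$. The resulting operator $L_\alpha=H+W_\alpha$ is a model on $U_\alpha$ and satisfies $L_\alpha\ge c$.

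*Part 1.* Fix $\varepsilon>\kappa$ and choose $\chi,F$ satisfying (9). Set the rows and columns of $H$ indexed by $F$ equal to zero. Do the same for their copies in each model. This preserves positivity and the model relations. It changes finitely many entries in finitely many matrices, so it preserves $\sigma_{\rm ess}(H)$ and $\Lambda$. We may thus assume $\|K^H_\chi\|\le\varepsilon$.

Put
$$\rho=\sqrt{N\varepsilon},\qquad\tau=\lambda+\rho^2,\qquad\delta=\sqrt{\varepsilon/\tau}\le1.$$
We identify functions supported in $U_\alpha$ with their copies in the model. Their $+$ norms for $H$ and $L_\alpha$ agree. We write $\|\cdot\|_{-,\alpha}$ for the dual norm of $L_\alpha$.

Let $\zeta=(\chi_\alpha,\sqrt{1-\chi_\alpha^2})$. The triangle inequality gives $|\zeta(x)-\zeta(y)|\le|\chi(x)-\chi(y)|$. By (7), Lemma 2 applies to $L_\alpha$ and $\zeta$. In particular, $\|\chi_\alpha g\|_+\le\sqrt2\|g\|_+$ for finitely supported $g$ on the model.

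For $f\in C_c(X)$, put $\phi_\alpha=\chi_\alpha f$ and $\psi_\alpha=\chi_\alpha^2f$. Then
$$\langle g,(L_\alpha-\lambda)\psi_\alpha\rangle=\langle\chi_\alpha g,(H-\lambda)\phi_\alpha\rangle+\langle g,[L_\alpha,\chi_\alpha]\phi_\alpha\rangle.$$
Using (4) in the model, we obtain
$$\|(L_\alpha-\lambda)\psi_\alpha\|_{-,\alpha}\le\sqrt2\,\|(H-\lambda)\phi_\alpha\|_-+4\delta\|\phi_\alpha\|_+.$$
Now (5) and (6) for $H$ give
$$\Bigl(\sum_\alpha\|(L_\alpha-\lambda)\psi_\alpha\|_{-,\alpha}^2\Bigr)^{1/2}\le8\sqrt2\,\delta\|f\|_++6\sqrt2\,\|(H-\lambda)f\|_-.\tag{10}$$
Also $\sum_\alpha\|\psi_\alpha\|^2\ge\|f\|^2/N$, because $\sum_\alpha\chi_\alpha^4\ge1/N$.

Let $f$ run through a Weyl sequence $f_n$ for $(H,\lambda)$. The right side of (10) tends to $8\sqrt2\,\delta\sqrt{\lambda+\tau}$, which is strictly less than $16\sqrt\varepsilon$. Hence there are indices $\alpha_n$ and unit vectors $\psi_n$, supported in $U_{\alpha_n}\cap\operatorname{supp}f_n$, with
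$$\limsup_n\|(L_{\alpha_n}-\lambda)\psi_n\|_{-,\alpha_n}<16\rho.\tag{11}$$

We claim that $\Lambda$ meets the compact set
$$J=\{\mu\ge0:|\mu-\lambda|\le16\rho\sqrt{\mu+\tau}\}.$$
By (11) and the spectral theorem, $\sigma(L_{\alpha_n})$ meets $J$ for large $n$. This proves the claim if $\alpha_n$ takes infinitely many values.

Otherwise $\alpha_n=\alpha$ along a subsequence. Then $U_\alpha$ is infinite and $\psi_n$ tends weakly to zero in the model. By (11), the spectral projection of $L_\alpha$ on $J$ cannot have finite rank. So $\sigma_{\rm ess}(L_\alpha)$ meets $J$, and the claim follows.

For $\mu\in J$, put $p=\sqrt\mu+\sqrt\lambda$ and $q=|\sqrt\mu-\sqrt\lambda|$. Then $q\le p$ and $pq\le16\rho(p+\rho)$, which force $q\le17\rho$. Let $\varepsilon\downarrow\kappa$ and use that $\Lambda$ is closed.

The final assertion of the theorem follows by adding a common constant to $H$ and its models. ∎

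**Example 6 (finite multiplicity is needed).** Let $X$ be the disjoint union of complete graphs $X_n$, $n\ge2$, with $n^4$ vertices and $a=1/n$. Put $H=\bigoplus n^3(1-\Pi_n)$, where $\Pi_n$ projects onto the constants on $X_n$. Then $\sigma_{\rm ess}(H)=\{0\}$.

Cover $X$ by the sets $X_n\setminus\{x\}$, $x\in X_n$. The cut-offs $(n^4-1)^{-1/2}1_{X_n\setminus\{x\}}$ give $\|1_{X_n}K_\chi1_{X_n}\|=1/n$, so $\kappa=0$.

A model on $X_n\setminus\{x\}$ is $n^3(1-\Pi_n)-(n^3-n^2+n)1_{\{x\}}$. On the span of the constants and $1_{\{x\}}$ it has trace $n^2-n$ and determinant $-(n^2-n+1)$. Its spectrum is therefore $\{-1,\,n^2-n+1,\,n^3\}$. Thus $\Lambda=\{-1\}$, which does not contain $\sigma_{\rm ess}(H)$.

## 6. Klaus decompositions

### Proof of Theorem C

The cover $\mathcal U=(U_j)_{j\ge0}$ has multiplicity at most $2$. We first show
$$\limsup c_j\le\kappa(\mathcal U)\le\frac{\pi^2}4\limsup c_j.\tag{12}$$
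For any partition of unity, $\chi_j$ is a competitor in the definition of $c_j$. The kernel $K_{\chi_j}$ is bounded entrywise by $K_\chi$ and is supported in $U_j^+\times U_j^+$. This gives the first inequality.

For the second, let $\theta_j$ attain $c_j$, and put $\theta=\sum\theta_j$. Then $K_\theta=\bigoplus K_{\theta_j}$. The functions $\chi_0=\cos(\pi\theta/2)$ and $\chi_j=\sin(\pi\theta_j/2)$ form a partition of unity with $K_\chi\le\frac{\pi^2}4K_\theta$ entrywise. This proves (12).

Statement 2 and the converse now follow from Theorem B. For the remaining statements, add a constant so that $H$, $M$ and all $L_j$ are nonnegative.

*Statement 3.* One inclusion follows from statement 2. For the other, let $L\in\mathcal L$ and $\lambda\in\sigma(L)$. Essential self-adjointness gives finitely supported unit vectors $f_n$ with $\|(L-\lambda)f_n\|\to0$. By recurrence they can be transported to a Weyl sequence for $(H,\lambda)$. Since $\sigma_{\rm ess}(H)$ is closed, the equality follows.

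*Statement 4.* Let $L_j$ act on $Y_j$, and put $\tilde H=\bigoplus L_j$. This matrix is admissible for the graph on $\bigsqcup Y_j$ with $m=1$ and $b(x,y)=|\tilde H_{xy}|$ for $x\ne y$. Cover that graph by the two sets
$$\bigsqcup_j(Y_j\setminus\iota_jP_j)\qquad\text{and}\qquad\bigsqcup_j\iota_jU_j.$$
The matrices $\bigoplus_jM$ and $H$, respectively, are models for $\tilde H$ on these sets. Transport the $\theta_j$ and take the cosine and sine of $\pi/2$ times their sum. By (7), this cover has $\kappa=0$. Theorem B gives
$$\limsup\nolimits_j\sigma(L_j)\subset\sigma_{\rm ess}(\tilde H)\subset\sigma(M)\cup\sigma_{\rm ess}(H).$$
Together with statement 2, this proves statement 4.

*Statement 1.* Fix $\varepsilon>\sup c_j$ and put $\tau=100\varepsilon$. A strictly positive symmetric operator is essentially self-adjoint if and only if its adjoint is injective [RS, Theorem X.26]. So let $u\in\ell^2(X)$ satisfy $(H+\tau)u=0$ pointwise. We must show that $u=0$.

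For real $\zeta\in C_c(X)$, subtracting $\operatorname{Re}\langle\zeta^2u,(H+\tau)u\rangle=0$ gives the usual Caccioppoli estimate
$$\|\zeta u\|_+^2=-\tfrac12\sum_{x,y}H_{xy}(\zeta(x)-\zeta(y))^2\,\overline{u(x)}u(y)\le\langle|u|,K^H_\zeta|u|\rangle.\tag{13}$$

Let $\omega(t)=3t^2-2t^3$. On $[0,1]$ we have $|\omega'|\le\frac32$ and $|\omega''|\le6$, and $\omega'(0)=\omega'(1)=0$. Put
$$z_j=\omega'(\theta_j)u,\qquad z=\sum_j z_j,\qquad v=(1-\omega(\theta))u.$$
Applying (13) to $\omega(\theta_j)$ and $\omega'(\theta_j)$, and summing over $j$, gives
$$\tau\|\omega(\theta)u\|^2\le\tfrac94\varepsilon\|u\|^2,\qquad\sum_j\|z_j\|_+^2\le36\varepsilon\|u\|^2.\tag{14}$$
Taylor's formula gives
$$|\omega(\theta(y))-\omega(\theta(x))-\omega'(\theta(y))(\theta(y)-\theta(x))|\le3(\theta(y)-\theta(x))^2.$$
Consequently
$$(H+\tau)v=-[H,\omega(\theta)]u=[H,1-\theta]z+e,\qquad |e|\le6K_\theta|u|.$$

The functions $v$, $z$ and $1-\theta$ are supported in $U_0$. By local finiteness, the identity passes to the model as
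$$(M+\tau)v=[M,\vartheta]z+e,$$
where $\vartheta$ is the copy of $1-\theta$, extended by zero. Pair this with a finitely supported $g$. Only finitely many $z_j$ contribute, and they are orthogonal for the $+$ inner product. By (4), (7) and (14),
$$|\langle(M+\tau)g,v\rangle|\le\frac{24\varepsilon}{\sqrt\tau}\|u\|\|g\|_++6\varepsilon\|u\|\|g\|\le\frac{30\varepsilon}\tau\|u\|\,\|(M+\tau)g\|.$$
Since $M$ is essentially self-adjoint, $(M+\tau)C_c$ is dense. Hence $\|v\|\le0.3\|u\|$. By (14), $\|u-v\|\le0.15\|u\|$. Therefore $u=0$. ∎

### Proof of Proposition D

(i) Put $a_n=(D_n^+D_{n+1}^-)^{1/2}$ and $A_n=1_{S_{n+1}}a1_{S_n}$. The Cauchy–Schwarz inequality gives $\|A_n\|\le a_n$. Let $\theta$ be the radial cut-off that drops by $a_n^{-1/2}/w_j$ from $S_n$ to $S_{n+1}$, for $r\le n\le R$. Then
$$K_\theta=\tfrac12(Q+Q^*),\qquad Q=w_j^{-2}\sum_{n=r}^RA_n/a_n.$$
The $A_n$ act on mutually orthogonal subspaces and have mutually orthogonal ranges. So $\|Q\|\le w_j^{-2}$, which proves the upper bound.

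In the symmetric case, consider the probability measure proportional to $b$ on the edges between $S_n$ and $S_{n+1}$. Both of its marginals are proportional to $m$. The total $b$-weight of these edges is $a_n\sqrt{m(S_n)m(S_{n+1})}$.

Let $\theta$ be any competitor, let $\bar\theta_n$ be its $m$-average on $S_n$, and put $e_n=\sqrt{m/m(S_n)}\,1_{S_n}$. Jensen's inequality gives
$$\|K_\theta\|\ge\langle e_n,K_\theta e_{n+1}\rangle\ge\tfrac12a_n(\bar\theta_n-\bar\theta_{n+1})^2.$$
Hence $1\le\sum_{n=r}^R|\bar\theta_n-\bar\theta_{n+1}|\le w_j\sqrt{2\|K_\theta\|}$.

(ii) We may assume that no $U_\alpha$ equals $X$. Put $d_\alpha=\varrho(\cdot,X\setminus U_\alpha)$, so that $|d(x)-d(y)|^2\le2N\varrho(x,y)^2$. Let $\chi=d/|d|$ where $d\ne0$, and choose any partition of unity at the remaining points.

For each $R>0$ we have $|d|\ge R$ outside a finite set. There, $K_\chi\le NR^{-2}a\varrho^2$ entrywise. The Schur test with the function $\sqrt m$ gives $\|a\varrho^2\|\le1$. Let $R\to\infty$. ∎

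### Recovering the theorem of Golénia and Truc

We read the embeddings in [GT, Definition 2.1] as preserving all edges at interior vertices, as the proofs there do. Embeddings as induced subgraphs alone would not suffice. A binary tree with a ray attached to its root embeds in the 3-regular tree. It has $0$ in its essential spectrum, whereas $0$ is not in the spectrum of the 3-regular tree.

In their notation, with integer radii, take $j=(i,k)$ and
$$P_j=B(x_{i,k},r^{\rm int}_{i,k}),\qquad U_j=B(x_{i,k},r^{\rm ext}_{i,k}-1).$$
The model on $U_j$ is $\Delta_{\mathcal G_{\infty,k}}$. The model on $U_0$ is a direct sum of copies of the bounded operator $\Delta_{\mathcal G_{\mathcal M}}$. If $D$ bounds the degree of the medium, then
$$w_j\ge(r^{\rm ext}_{i,k}-r^{\rm int}_{i,k})/\sqrt D\to\infty.$$

For fixed $k$, the copies of $\theta_{(i,k)}$ in $\mathcal G_{\infty,k}$ tend pointwise to $1$ as $i\to\infty$. So (7) and (13), applied in that graph, show that $\Delta_{\mathcal G_{\infty,k}}$ is essentially self-adjoint. It recurs by their conditions (b) and (d).

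By their condition (e), every finite piece of $\mathcal G_{\mathcal M}$ occurs in some $\mathcal G_{\infty,k}$. Thus $\Delta_{\mathcal G_{\mathcal M}}$ recurs too, and its spectrum lies in the right side of (1). Statements 1 and 3 of Theorem C now give both parts of their theorem.

**Example 7 (the threshold for unbounded degree).** Divide $\mathbb N$ into consecutive intervals $I_j$ with $2\ell_j+1$ points and centres $x_j$, where $\ell_j\ge1$. Let $m=1$. Give the edges inside $I_j$ weight $t_j\to\infty$, and give the edges between consecutive intervals weight $1$. Put
$$H=\Delta-\sum_j\sqrt{4t_j+1}\;1_{\{x_j\}}.$$
Take $P_j=\{x_j\}$ and $U_j=B(x_j,\ell_j-1)$. The models are
$$M=\Delta,\qquad L_j=t_j\Delta_{\mathbb Z}-\sqrt{4t_j+1}\,1_{\{0\}}.$$
We have $\sigma(L_j)=\{-1\}\cup[0,4t_j]$. The eigenfunction is $q^{|n|}$, where $0<q<1$ and $q+q^{-1}=2+1/t_j$.

In both cases below, $w_j\sim\ell_j/\sqrt{t_j}$ and $\sup c_j<\infty$, so $H$ is bounded below by (3).

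- If $\ell_j/\sqrt{t_j}\to\infty$, then $H$ is essentially self-adjoint as soon as $\Delta$ is, and $\sigma_{\rm ess}(H)\subset\{-1\}\cup[0,\infty)$. Here the degree tends to infinity throughout the collars.
- If $\ell_j/\sqrt{t_j}\to\frac12$, the Rayleigh quotients of $1_{I_j}$ tend to $-2$. So $\inf\sigma_{\rm ess}(H)\le-2$, and the inclusion fails although the collar widths $\ell_j$ tend to infinity.

## 7. Proof of Theorem E

Only (c)⇒(a) remains to be proved. Let $D$ be the maximal degree, and let $\mathcal B_r=(B(z,r))_{z\in X}$ be the cover by balls of radius $r$.

*Step 1: if $\inf_r\kappa(\mathcal B_r)=0$, then $G$ has property A.* Given $\varepsilon>0$, choose $r$, a partition of unity $\chi$ for $\mathcal B_r$ and a nonempty finite set $F$ such that $\|1_{X\setminus F}K_\chi1_{X\setminus F}\|\le\varepsilon^2/2$. Then $|\chi(x)-\chi(y)|\le\varepsilon$ on all edges that miss $F$.

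Let $Z$ be the finite set of $z$ for which $B(z,r)$ meets $F^+$, and fix $z_0\in Z$. Define
$$\xi_x(z)=\chi_z(x)\quad(z\notin Z),\qquad\xi_x(z_0)=\Bigl(\sum_{z\in Z}\chi_z(x)^2\Bigr)^{1/2},$$
and let $\xi_x=0$ on $Z\setminus\{z_0\}$. These are unit vectors supported in $B(x,r+\operatorname{diam}Z)$. They satisfy $\|\xi_x-\xi_y\|\le|\chi(x)-\chi(y)|$, and $\xi_x=1_{\{z_0\}}$ for $x\in F^+$. Hence $\|\xi_x-\xi_y\|\le\varepsilon$ on every edge.

*Step 2: construction of the potential.* Suppose that property A fails. By Step 1, there is $c>0$ with $\kappa(\mathcal B_n)>3c$ for all $n$. By (8), choose pairwise disjoint finite sets $S_n$, with no edges between them, such that $\kappa_{S_n}>3c$ for the cover $\mathcal B_n$. Lemma 3 gives $T_n$, $v_n$, $h_n$ and unit vectors $e_n\in\ker h_n$.

The $v_n$ need not be uniformly bounded, so we truncate. Fix $\beta\ge\max(2D,2D^2/c)$ and put
$$T_n'=\{x\in T_n:v_n(x)\le\beta\},\qquad e_n'=1_{T_n'}e_n,\qquad e_n''=e_n-e_n'.$$
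Since $h_ne_n=0$, we have $\|v_ne_n\|\le D$, and so $\|e_n''\|\le D/\beta\le\frac12$. Therefore
$$\langle e_n',h_ne_n'\rangle=-\langle e_n',h_ne_n''\rangle\le\frac{D^2}\beta\|e_n'\|\le c\|e_n'\|^2.$$

Let $H_0$ have off-diagonal entries $-a$. Let its diagonal be $v_n$ on $T_n'$ and zero elsewhere. Apply Lemma 4 with $T=\bigcup T_n'$, with $\eta=c$ and with constant $2c$. We obtain $H=H_0+W=\Delta+V$, where $V$ is bounded and
$$\langle f,Hf\rangle\ge\sum_n\langle1_{T_n'}f,(h_n-c)1_{T_n'}f\rangle+2c\|1_{X\setminus T}f\|^2.$$

The vectors $e_n'$ are nonzero, have disjoint supports, and have Rayleigh quotients at most $c$. Hence $\inf\sigma_{\rm ess}(H)\le c$.

On the other hand, if $f$ is supported in a ball of radius $r$ that misses $S_1,\dots,S_r$, then $\langle f,Hf\rangle\ge2c\|f\|^2$. Passing to the limit, every $\mathcal R$-limit $L$ of $H$ satisfies $L\ge2c$. So (c) fails. ∎
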